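\documentclass[11pt,oneside,english]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Moeb}{Moeb}

\begin{document}

\title{An extension of Wick's theorem to orthonormal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vignat and Bhatnagar \cite{VB} extended Wick's theorem to the sphere and to
elliptical vectors. For orthonormal frames in $\mathbb{R}^n$, their constant
is replaced, in the moments of order $2m$, by the Weingarten coefficients,
whose uniform asymptotics were known for $m=o(n^{2/3})$. We first show that,
for all $m\le n$, each coefficient lies between two explicit products over
cycles, and we find the necessary and sufficient condition under which the
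lower product is asymptotically exact. Then we pass to elliptical random
matrices. Finally, we solve a problem of Nissim \cite{N} by an estimate that
holds for all $m\le n$ and has the optimal order for the unitary group.
\end{abstract}
\maketitle

\section{Wick's theorem}

Lattice gauge theory and the moment method for random matrices both lead to
integrals
\[
\int P(U)\,dU,
\]
where $U$ is a matrix with orthonormal columns and $P$ is a polynomial whose
degree may grow with the dimension. The model for such computations is Wick's
theorem. Let $\Pi_{2m}$ be the set of pairings of $\{1,\dots,2m\}$. If $N$ is a
standard Gaussian vector in $\mathbb{R}^n$ and $\mathcal{L}_i(N)=l_i^tN$, then
\[
E\prod_{i=1}^{2m}\mathcal{L}_i(N)=\sum_{\sigma\in\Pi_{2m}}\ \prod_{\{i,j\}\in\sigma}l_i^tl_j .
\]
The case of one column was treated in \cite{VB}.

\begin{thm*}[Vignat and Bhatnagar]
For $U$ uniform on the unit sphere of $\mathbb{R}^n$,
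\begin{equation}\label{eq:sphere}
E\prod_{i=1}^{2m}\mathcal{L}_i(U)=\kappa_n(m)\sum_{\sigma\in\Pi_{2m}}\ \prod_{\{i,j\}\in\sigma}l_i^tl_j,
\qquad \kappa_n(m)=\prod_{j=0}^{m-1}\frac1{n+2j}.
\end{equation}
\end{thm*}

For example, $EU_1^2U_2^2=1/(n(n+2))$. Versions for elliptical vectors and
Gaussian scale mixtures are deduced in \cite{VB}, and location mixtures are
treated in \cite{MNBO,V}.

\section{Frames and elliptical matrices}

A \emph{frame} is a real $n\times p$ matrix $U$ with $U^tU=I$. The uniform
distribution on frames is that of the first $p$ columns of a Haar orthogonal
matrix. We call $X$ an \emph{elliptical matrix} if
\begin{equation}\label{eq:ell}
X=\Sigma^{1/2}UR,
\end{equation}
where $U$ is a uniform frame, $\Sigma$ is a fixed positive semidefinite matrix
and $R$ is a random $p\times p$ matrix independent of $U$. Linear forms are now
written $\mathcal{L}_i(X)=\tr(L_i^tX)$.

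The union of two pairings $\sigma,\tau\in\Pi_{2m}$ is a disjoint union of
cycles $\gamma=(i_1,\dots,i_{2k})$, where $\{i_1,i_2\}\in\sigma$,
$\{i_2,i_3\}\in\tau$, and so on. We set
\[
|\gamma|=k,\qquad T_\gamma=\tr\left(L_{i_1}^tL_{i_2}\cdots L_{i_{2k-1}}^tL_{i_{2k}}\right).
\]
The numbers $|\gamma|$ form a partition $\mu(\sigma,\tau)$ of $m$. A partition
$\mu$ has size $|\mu|$ and $\ell(\mu)$ parts, and we put
$d(\mu)=|\mu|-\ell(\mu)$.

For $m\le n$, the Weingarten formula \cite{CS,CM09} reads
\begin{equation}\label{eq:wg}
E\prod_{i=1}^{2m}\mathcal{L}_i(U)=\sum_{\sigma,\tau\in\Pi_{2m}}\Wg(\mu(\sigma,\tau))\prod_\gamma T_\gamma .
\end{equation}
When $p=1$, the product does not depend on $\tau$, and summing over $\tau$ gives
back \eqref{eq:sphere}. The coefficients are themselves integrals of monomials:
if the permutation $\pi$ has cycle type $\mu$ and $U$ is a Haar $n\times n$
matrix, then
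\begin{equation}\label{eq:mono}
\Wg(\mu)=E\prod_{i=1}^mU_{ii}\overline{U_{i\pi(i)}} .
\end{equation}
We treat at the same time the \emph{real case} and the \emph{complex case}, in
which $\Wg$ is defined by \eqref{eq:mono} with $U$ Haar unitary. We put
$\alpha=2$ in the real case, $\alpha=1$ in the complex case, and
\[
n_k=n+(\alpha-1)(k-1),\qquad W(\mu)=(-1)^{d(\mu)}\Wg(\mu),\qquad W(\emptyset)=1 .
\]

Unlike $\kappa_n(m)$, these coefficients are given in general by signed sums
over partitions \cite{CM09}. We shall use instead the orthogonality relations,
which go back to Weingarten and Samuel; see \cite[Section 2.2 and Lemma 4.3]{CM17}.
Write $(k,\nu)$ for $\nu$ with an extra part $k$, and $\nu+ke_j$ for $\nu$ with
its $j$-th part increased by $k$. The order of the parts is irrelevant. For
$k+|\nu|\le n$, the relations are
\begin{equation}\label{eq:rec}
n_kW(k,\nu)=\delta_{k1}W(\nu)+\sum_{a=1}^{k-1}W(a,k-a,\nu)+\alpha\sum_j\nu_jW(\nu+ke_j).
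\end{equation}
To obtain this form from \cite{CM17}, one sorts the transpositions appearing
there by their effect on a distinguished cycle of size $k$. For each $a$, one of
them \emph{splits} it into $(a,k-a)$. A further $(\alpha-1)(k-1)$ leave the type
unchanged, and $\alpha\nu_j$ \emph{merge} it with the $j$-th other cycle. The
real relation is stated in \cite{CM17} for $n\ge2m$. It extends to $n\ge m$
because $\Wg(\mu)$ is a rational function of $n$ without poles in this range
\cite{CM09}.

\section{Wick's theorem for the uniform distribution on frames}

Define positive numbers $f_k$ by
\begin{equation}\label{eq:f}
n_kf_k=\delta_{k1}+\sum_{a=1}^{k-1}f_af_{k-a},\qquad k\ge1 .
\end{equation}
In the complex case $f_k$ equals $t_k=\Cat_{k-1}n^{1-2k}$, where
$\Cat_j=\binom{2j}{j}/(j+1)$. In the real case \eqref{eq:f} is Kishore's
recursion \cite{K}, so that $f_k=\sum_z(2/z)^{2k}$, where $z$ runs over the
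positive zeros of the Bessel function $J_{n-1}$. For
$\mu_1\ge\mu_2\ge\cdots$, let
\[
M_i=\mu_1+\dots+\mu_i,\qquad \mathcal{E}(\mu)=\sum_i\mu_i^2M_i .
\]
Our main result says that a cycle of size $k$ carries the weight
$(-1)^{k-1}f_k$, up to an interaction between cycles that is measured by
$\mathcal{E}$.

\begin{thm}\label{thm:main}
If $U$ is a uniform frame and $1\le m\le n$, then
\begin{equation}\label{eq:main}
E\prod_{i=1}^{2m}\mathcal{L}_i(U)=\sum_{\sigma,\tau\in\Pi_{2m}}\Phi(\mu(\sigma,\tau))
\prod_\gamma(-1)^{|\gamma|-1}f_{|\gamma|}T_\gamma ,
\end{equation}
where $\Phi(\mu)=W(\mu)/\prod_if_{\mu_i}$ has the following properties. There
are absolute constants $c,C>0$ such that, for every partition $\mu$ of $m$, in
the real case and in the complex case:
\begin{enumerate}
\item[(i)] with $q=4/(n^2-(m-1)^2)$,
\[
\prod_if_{\mu_i}\le W(\mu)\le\prod_i\left(f_{\mu_i}+\alpha q^{\mu_i}\right);
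\]
\item[(ii)] $\log\Phi(\mu)\le C\left(m^2+d(\mu)^3\right)/n^2$;
\item[(iii)] $\log\Phi(\mu)\le490\,\mathcal{E}(\mu)/n^2$ if $\mathcal{E}(\mu)\le10^{-4}n^2$;
\item[(iv)] $\Phi(\mu)\ge1+c\min\left(1,\mathcal{E}(\mu)/n^2\right)$ if $m\ge2$.
\end{enumerate}
In particular, along any sequence with $2\le|\mu|\le n$,
\[
\Phi(\mu)\to1\quad\text{if and only if}\quad\mathcal{E}(\mu)/n^2\to0,
\]
and $\Phi(\mu)-1$ then has the exact order $\mathcal{E}(\mu)/n^2$.
\end{thm}

Identity \eqref{eq:main} is \eqref{eq:wg} rewritten, and the content of the
theorem lies in (i)--(iv). Earlier estimates compare $W(\mu)$ with
$\prod_it_{\mu_i}$. In the complex case, Collins and Matsumoto \cite{CM17}
showed that the ratio is at least $1$ for $m\le n$, and that it tends to $1$
uniformly for $m=o(n^{4/7})$. Nissim \cite{N} reached their conjectured range.
When $m$ is at most a small multiple of $n^{2/3}$, he bounds the ratio by
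$1+O(m^3/n^2)$ in the complex case and by $1+O(m^{3/2}/n)$ in the real case.
Since $f_k\le t_k$, part (ii) contains the first bound and improves the second
to $1+O(m^3/n^2)$, and it remains valid up to $m=n$.

Parts (iii) and (iv) replace the worst-case threshold by a criterion for each
$\mu$. For instance, if all parts equal $k$, the criterion is $km^2=o(n^2)$.
This means $m=o(n^{2/3})$ for a single cycle and $m=o(n)$ for cycles of bounded
size.

The proofs in \cite{CM17,N} count paths generated by \eqref{eq:rec}. We use a
maximum principle for \eqref{eq:rec} and explicit supersolutions. Three lemmas
are needed. Put $q_0=4/n^2$.

\begin{lem}\label{lem:f}
For all $k\ge1$,
\[
f_{k+1}\le q_0f_k,\qquad t_ke^{-2k^{3/2}/n}\le f_k\le t_k,\qquad
\frac{nq_0^k}{8k^{3/2}}\le t_k\le\frac{nq_0^k}{4k^{3/2}} .
\]
\end{lem}

\begin{proof}
By the symmetry $a\leftrightarrow k-a$, relation \eqref{eq:f} gives
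\begin{equation}\label{eq:kf}
n_k\,kf_k=\delta_{k1}+2\sum_{a=1}^{k-1}af_af_{k-a}.
\end{equation}
We show by induction that $(k+1)f_{k+1}\le(4k-2)n^{-2}f_k$, which implies the
first inequality. By \eqref{eq:kf} and the induction hypothesis,
\begin{align*}
n_{k+1}(k+1)f_{k+1}&\le\frac2nf_k+\frac2{n^2}\sum_{a=1}^{k-1}(4a-2)f_af_{k-a}\\
&=\frac{2n+(4k-4)n_k}{n^2}f_k\le n_{k+1}\frac{4k-2}{n^2}f_k .
\end{align*}

Let $h_k=4^{k-1}/\Cat_{k-1}$, so that $t_k=nq_0^k/(4h_k)$. The standard bounds
$\frac12\le4^{-j}\binom{2j}j\sqrt{j+1}\le1$ give $k^{3/2}\le h_k\le2k^{3/2}$,
which is the third assertion.

The $t_k$ satisfy \eqref{eq:f} with $n$ in place of $n_k$, hence $f_k\le t_k$.
For $k\ge2$, the numbers $\theta_a=t_at_{k-a}/(nt_k)$, $1\le a<k$, sum to $1$.
The telescoping sum
$2\sum_{j=1}^{k-1}\Cat_{j-1}4^{-j}=1-4^{1-k}\binom{2k-2}{k-1}$ shows that
$2\sum_a\theta_ah_a=h_k-k$. Starting from $f_1=t_1$, induction and Jensen's
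inequality now give
\[
\frac{f_k}{t_k}=\frac n{n_k}\sum_a\theta_a\frac{f_a}{t_a}\frac{f_{k-a}}{t_{k-a}}
\ge e^{-k/n}\sum_a\theta_ae^{-(h_a+h_{k-a})/n}\ge e^{-h_k/n}.\qedhere
\]
\end{proof}

Let $s\le n$ and $q>0$. We say that positive numbers $g_1,\dots,g_s$ are
\emph{$(s,q)$-admissible} if $g_{k+1}\le qg_k$ for $k<s$ and
\begin{equation}\label{eq:adm}
n_kg_k\ge\delta_{k1}+\sum_{a=1}^{k-1}g_ag_{k-a}+\alpha(s-k)q^k,\qquad1\le k\le s .
\end{equation}

\begin{lem}\label{lem:max}
\emph{(a)} If $k+|\nu|\le n$, then $\Phi(k,\nu)\ge\Phi(\nu)\ge1$.

\emph{(b)} Let $g$ be $(s,q)$-admissible, let $\nu$ have $r\ge0$ parts, and let
$K>0$. Assume that $W(\nu+x)\le Kq^{|x|}$ for all
$x\in\mathbb{Z}_{\ge0}^r$ with $|\nu|+|x|\le s$. Then
\[
W(\lambda,\nu+x)\le Kq^{|x|}\prod_ig_{\lambda_i}
\]
for all partitions $\lambda$ and all $x$ with $|\lambda|+|\nu|+|x|\le s$. In
particular, $W(\lambda)\le\prod_ig_{\lambda_i}$ for $|\lambda|\le s$.
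\end{lem}

\begin{proof}
We begin with (b). Let $\Psi(\lambda,x)$ be the claimed bound, and call
$u=|\lambda|+|\nu|+|x|$ the size of the pair $(\lambda,x)$. When
\eqref{eq:rec} is applied to a part $k$ of $\lambda$, each term on the right
corresponds to another such pair. Merging $k$ into a part $l$ of $\lambda$
replaces the factor $g_kg_l$ of $\Psi$ by $g_{k+l}\le q^kg_l$. Merging it into
a part of $\nu+x$ replaces $g_k$ by $q^k$. By \eqref{eq:adm}, $\Psi$ therefore
satisfies \eqref{eq:rec} with $\ge$, and $D=W-\Psi$ satisfies it with $\le$.

Suppose that $D$ takes a positive value, and let $u$ be the smallest size at
which it does. Among the pairs of size $u$, choose one that maximizes
$\alpha^{-\ell(\lambda)}D$, and let $D_0>0$ be the value of $D$ there. By
assumption $\lambda$ is not empty; let $k$ be one of its parts. On the right of
\eqref{eq:rec}, the first term is at most $0$. The value of $D$ is at most
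$\alpha D_0$ after a split and at most $D_0/\alpha$ after a merge. Hence
\[
n_kD_0\le\left(\alpha(k-1)+u-k\right)D_0 .
\]
This means $n\le u-1$, a contradiction.

The same argument applied to $D=-W$ shows that $W\ge0$ on all partitions of
size at most $n$. We may then drop the merge terms in \eqref{eq:rec}, and
induction on $k$ gives $W(k,\nu)\ge f_kW(\nu)$. Since $\Phi(\emptyset)=1$, this
proves (a).
\end{proof}

\begin{lem}\label{lem:g}
Let $3s\le y\le n/2$ and $q=4/(n^2-y^2)$. There is an $(s,q)$-admissible
sequence such that
\[
g_k\le f_k\left(1+90\,\frac{sk^2}{n^2}\,e^{2ky^2/n^2}\right),\qquad 1\le k\le s.
\]
\end{lem}

\begin{proof}
Take $g_k=f_k+b_k$ with $b_k=2s\sum_{j=1}^kjf_jq^{k-j+1}$. Multiply
\eqref{eq:kf} at index $j$ by $2sq^{k-j+1}$ and sum over $j\le k$. As
$n_j\le n_k$, we obtain
\[
n_kb_k\ge2sq^k+2\sum_{a=1}^{k-1}f_ab_{k-a}.
\]
Moreover
\[
\sum_{j\ge1}jt_jq^{1-j}=\frac1n\sum_{j\ge0}\binom{2j}j(n^2q)^{-j}=\frac1y,
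\]
so that $b_k\le2sq^k/y\le q^k$. It follows that
$\sum_ab_ab_{k-a}+\alpha(s-k)q^k\le2sq^k$, and \eqref{eq:adm} holds. For $k<s$,
\[
g_{k+1}-qg_k=\left(1+2s(k+1)q\right)f_{k+1}-qf_k\le\left((1+2s^2q)q_0-q\right)f_k\le0,
\]
because $1/q_0-1/q=y^2/4\ge2s^2$. Thus $g$ is admissible.

By Lemma \ref{lem:f}, $f_jq_0^{k-j}\le2(k/j)^{3/2}t_k$. Since
$\sum_{j\le k}j^{-1/2}\le2\sqrt k$, we deduce
\[
\frac{b_k}{f_k}\le32\,\frac{sk^2}{n^2}\left(\frac q{q_0}\right)^ke^{2k^{3/2}/n}.
\]
It remains to use $q/q_0\le e^{4y^2/(3n^2)}$, the inequalities
$2k^{3/2}/n\le1+k^3/n^2\le1+ky^2/(9n^2)$, and $32e<90$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part} (i). The lower bound is Lemma \ref{lem:max}(a). For the upper
bound, we check that $g_k=f_k+\alpha q^k$ is $(m,q)$-admissible. Since
$q\ge q_0$, we have $g_{k+1}\le qg_k$. The generating function of the Catalan
numbers gives
\[
2\sum_{a\ge1}f_aq^{-a}\le2\sum_{a\ge1}t_aq^{-a}=n-\sqrt{n^2-4/q}=n-m+1 .
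\]
The right side of \eqref{eq:adm} is therefore at most
\[
n_kf_k+\alpha q^k\left[(n-m+1)+\alpha(k-1)+(m-k)\right]=n_kg_k .
\]

\emph{Part} (ii). We first prove that, with $A=252$,
\begin{equation}\label{eq:cubic}
\Phi(\mu)\le e^{Am^3/n^2}\qquad\text{for }|\mu|=m\le n .
\end{equation}
If $m\le n/6$, apply Lemma \ref{lem:g} with $s=m$ and $y=3m$. With
$v=km^2/n^2$, it gives $g_k/f_k\le1+90ve^{18v}\le e^{108v}$, and
\eqref{eq:cubic} follows from Lemma \ref{lem:max}(b).

Let now $n/6<m\le n$. All terms of \eqref{eq:rec} are nonnegative and
$n_k\le2n$, so $W(a,k-a,\nu)\le2nW(k,\nu)$. Hence
$W(\mu)\le(2n)^{\ell(\mu)-1}W(m)$, where $(m)$ is the partition with one part.
An $m\times m$ minor $\Delta$ of a Haar matrix satisfies $|\Delta|\le1$.
Expanding it and using \eqref{eq:mono}, we find
\[
1\ge E|\Delta|^2=m!\sum_{\pi\in S_m}W(\text{type of }\pi)\ge m!\,(m-1)!\,W(m).
\]
Also $f_k\ge f_1f_{k-1}/(2n)$ for $2\le k\le n$, so
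$f_k\ge(2n)^{1-k}n^{-k}$. Therefore
\[
\Phi(\mu)\le\frac{(2n)^{m-1}n^m}{m!\,(m-1)!}\le2^m\left(\frac{en}m\right)^{2m}
\le(72e^2)^m\le e^{7m}\le e^{Am^3/n^2}.
\]

Next we show, by induction on $\ell(\lambda)$, that every $\lambda$ with
$|\lambda|\le m$ satisfies
\[
\Phi(\lambda)\le e^{8Ad(\lambda)^3/n^2}\left(1+Bm/n^2\right)^{\ell(\lambda)},\qquad B=8e^{24A}.
\]
This implies (ii). If no part equals $1$, then $|\lambda|\le2d(\lambda)$ and
\eqref{eq:cubic} applies. If $\lambda=(1,\nu)$, then \eqref{eq:rec} and
Lemma \ref{lem:f} give
\[
\Phi(\lambda)\le\Phi(\nu)+\frac8{n^2}\sum_j\nu_j\Phi(\nu+e_j).
\]
The partitions on the right have one part fewer than $\lambda$. With
$d=d(\lambda)$, we have $d(\nu)=d$, $d(\nu+e_j)=d+1$ and $(d+1)^3-d^3\le3n^2$.
This completes the induction.

\emph{Part} (iii). For every $i$,
\begin{equation}\label{eq:E}
\mathcal{E}(\mu)\ge\mu_i\sum_{j\le i}\mu_jM_j\ge\tfrac12\mu_iM_i^2 .
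\end{equation}
In particular $m^2\le2\mathcal{E}(\mu)$, so that $23m\le n/2$. For
$0\le s\le m$, put
\[
q(s)=\frac4{n^2-(23s)^2}\ge q_0e^{2As^2/n^2},\qquad
K_i=\prod_{j\le i}f_{\mu_j}\left(1+490\,\frac{\mu_j^2M_j}{n^2}\right).
\]
We add the parts in decreasing order, allowing each of them to receive extra
mass from later parts. With $\mu^{(i)}=(\mu_1,\dots,\mu_i)$, we claim that
\begin{equation}\label{eq:claim}
W(\mu^{(i)}+x)\le K_i\,q(s)^{|x|}\quad\text{if }x\in\mathbb{Z}_{\ge0}^i\text{ and }s=M_i+|x|\le m .
\end{equation}
The case $i=\ell(\mu)$, $x=0$ gives (iii), and the case $i=0$ is trivial. Let
$i\ge1$ and assume the claim for $i-1$.

If $|x|\ge M_i$, then $s\le2|x|$. By \eqref{eq:cubic} and Lemma \ref{lem:f},
\[
W(\mu^{(i)}+x)\le e^{2As^2|x|/n^2}q_0^{|x|}\prod_{j\le i}f_{\mu_j}\le K_i\,q(s)^{|x|}.
\]
If $|x|<M_i$, then $s\le2M_i$. Take $g$ from Lemma \ref{lem:g} with $y=23s$.
As $q(\cdot)$ is increasing, Lemma \ref{lem:max}(b) applies with
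$\nu=\mu^{(i-1)}$, $K=K_{i-1}$ and $\lambda=(\mu_i+x_i)$. It gives
\[
W(\mu^{(i)}+x)\le K_{i-1}\,q(s)^{|x|-x_i}g_{\mu_i+x_i}\le K_{i-1}\,q(s)^{|x|}g_{\mu_i}.
\]
By \eqref{eq:E}, $2\mu_iy^2\le16\cdot23^2\,\mathcal{E}(\mu)\le n^2$. Hence
$g_{\mu_i}\le f_{\mu_i}(1+180e\,\mu_i^2M_i/n^2)$, and \eqref{eq:claim} follows
since $180e<490$.

\emph{Part} (iv). In terms of $\Phi$, relation \eqref{eq:rec} becomes
\begin{equation}\label{eq:recphi}
\Phi(k,\nu)=\delta_{k1}\Phi(\nu)+\sum_{a=1}^{k-1}p_{k,a}\Phi(a,k-a,\nu)
+\alpha\sum_j\nu_jr_{k,\nu_j}\Phi(\nu+ke_j),
\end{equation}
where $p_{k,a}=f_af_{k-a}/(n_kf_k)$ and $r_{k,l}=f_{k+l}/(n_kf_kf_l)$. For
$k\ge2$, the $p_{k,a}$ sum to $1$.

Let $H=2n^{2/3}$ and $\bar a=\min(a,k-a)$, and write $\asymp$ for equality up
to absolute constant factors. By Lemma \ref{lem:f},
$f_j\asymp nq_0^jj^{-3/2}$ for $j\le2H$. Thus, for $k\le\min(n,H)$, we have
$p_{k,a}\asymp\bar a^{-3/2}$ and
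\begin{equation}\label{eq:orders}
r_{k,l}\asymp\frac{k^{3/2}}{n^2}\quad(k\le l\le H),\qquad
\sum_ap_{k,a}\bar a\asymp k^{1/2},\qquad\sum_ap_{k,a}\bar a^2\asymp k^{3/2},
\end{equation}
the last two for $k\ge2$. Let $|\nu|_k$ be the sum of the parts of $\nu$ that
lie in $[k,H]$. We claim that, for small absolute constants $c_1,c_2>0$,
\begin{equation}\label{eq:low}
\Phi(k,\nu)\ge\Phi(\nu)+c_1\frac{k^2|\nu|_k}{n^2},\qquad
\Phi(k)\ge1+c_2\frac{k^3-1}{n^2}
\end{equation}
whenever $k\le H$ and $k+|\nu|\le n$. Both bounds are proved by induction on $k$.

For the first, the merge terms in \eqref{eq:recphi} add up to at least
$c'k^{3/2}|\nu|_k/n^2$ with $c'>0$ absolute, since $\Phi\ge1$. This settles
$k=1$. For $k\ge2$, two applications of the induction hypothesis give
\[
\Phi(a,k-a,\nu)\ge\Phi(\nu)+c_1\left(k^2-2k\bar a\right)|\nu|_k/n^2 .
\]
After averaging over $a$, the loss is $O(c_1k^{3/2}|\nu|_k/n^2)$ by
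\eqref{eq:orders}. The merge terms cover it if $c_1$ is small enough.

For the second, the case $k=1$ is trivial. For $k\ge2$, the first bound and the
induction hypothesis give
\begin{align*}
\Phi(a,k-a)&\ge\Phi(k-\bar a)+c_1\bar a^2(k-\bar a)/n^2\\
&\ge1+\left[c_2(k^3-1)-3c_2k^2\bar a+\tfrac12c_1k\bar a^2\right]/n^2 .
\end{align*}
By \eqref{eq:orders}, the averages of $k^2\bar a$ and $k\bar a^2$ both have
order $k^{5/2}$. It suffices to take $c_2/c_1$ small enough.

If $\mu_1\le H$, we apply \eqref{eq:low} to the parts of $\mu$ in decreasing
order. Since $M_{i-1}\ge M_i/2$ for $i\ge2$, we get
\[
\Phi(\mu)\ge1+\min(c_1/2,c_2)\left(\mathcal{E}(\mu)-1\right)/n^2 .
\]
This proves (iv) in this case, because $\mathcal{E}(\mu)\ge2$ for $m\ge2$.

If $\mu_1>H$, we use Lemma \ref{lem:max}(a) and \eqref{eq:recphi}. They give
$\Phi(\mu)\ge\Phi(\mu_1)$ and $\Phi(k)\ge\min_{k/2\le a<k}\Phi(a)$ for $k\ge2$.
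By iteration, $\Phi(\mu)\ge\Phi(a)$ for some $a\in(H/2,H]$. Then $a^3>n^2\ge4$,
and \eqref{eq:low} yields $\Phi(\mu)\ge1+c_2/2$.
\end{proof}

We note that the theorem controls each coefficient of \eqref{eq:main}. As the
terms can have both signs, it does not give a relative error for the whole sum
for arbitrary linear forms.

\section{Wick's theorem for elliptical matrices}

Theorem \ref{thm:main} passes to elliptical matrices with the same
coefficients. We also record an exact formula that remains valid for $m>n$.

Let $\rho_1,\dots,\rho_p$ and $\xi_{lj}$, $1\le l<j\le p$, be indeterminates.
Let $\mathsf{E}$ be the linear functional on polynomials that treats them as
independent variables, the $\xi_{lj}$ being standard Gaussian and
\[
\mathsf{E}\rho_j^{2k}=\kappa_{n-j+1}(k),\qquad\mathsf{E}\rho_j^{2k+1}=0 .
\]
Let $V$ be the $p\times p$ triangular matrix with columns
$V_j=\rho_j(e_j+\sqrt{-1}\sum_{l<j}\xi_{lj}V_l)$, and put $S=V^tV$.

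\begin{thm}\label{thm:ell}
Let $X$ be as in \eqref{eq:ell}, where $R$ has finite moments of order $2m$.

\emph{(a)} If $m\le n$, then $E\prod_{i=1}^{2m}\mathcal{L}_i(X)$ is the
expectation of the right side of \eqref{eq:main}, with each $L_i$ replaced by
$\Sigma^{1/2}L_iR^t$. The factors $\Phi$ are unchanged and satisfy
\emph{(i)--(iv)}.

\emph{(b)} For every $m$,
\[
E\prod_{i=1}^{2m}\mathcal{L}_i(X)=\sum_{\sigma\in\Pi_{2m}}E\,\mathsf{E}
\prod_{\{i,j\}\in\sigma}\tr\left(L_i^t\Sigma L_jR^tSR\right).
\]
\end{thm}

\begin{proof}
We have $\mathcal{L}_i(X)=\tr((\Sigma^{1/2}L_iR^t)^tU)$. Conditioning on $R$
gives (a), and reduces (b) to the case $X=U$.

Given the columns $U_1,\dots,U_{j-1}$, the column $U_j$ is uniform on the unit
sphere of the range of $Q=I-\sum_{l<j}U_lU_l^t$, which has dimension $n-j+1$.
Let $N$ be an independent standard Gaussian $n\times p$ matrix. The vector
$Z=N_j+\sqrt{-1}\sum_{l<j}\xi_{lj}U_l$ is linear in Gaussian variables, and the
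conditional mean of $ZZ^t$ is $Q$. By Wick's theorem and \eqref{eq:sphere},
$\rho_jZ$ has the same conditional moments as $U_j$. Substituting it for $U_j$,
successively for $j=p,\dots,1$, gives $EP(U)=E\,\mathsf{E}P(NV)$ for every
polynomial $P$. Wick's theorem for $N$ then yields (b).
\end{proof}

For $p=1$ we have $S=\rho_1^2$, and (b) is the theorem of \cite{VB} for
elliptical vectors. Part (b) is a closed form of Gorin's recursion \cite{G},
to which the column-by-column integration is due. Other exact formulas for
frames can be found in \cite{BS,CK}.

\section{Application: a problem by Nissim}

Let $\Moeb(\mu)=(-1)^{d(\mu)}\prod_i\Cat_{\mu_i-1}$. For a partition $\mu$ of
$m$ with $d=d(\mu)$, the quantity
\[
\Lambda(\mu)=\log\frac{n^{m+d}\Wg(\mu)}{\Moeb(\mu)}
\]
compares the integral of the monomial \eqref{eq:mono} with its classical
leading term \cite{CS}. In the complex case, Nissim \cite{N} proved that
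\[
\Lambda(\mu)\le25\,\frac{m^{5/2}}{n^2}\,d+\log d+2\qquad\text{for }d\ge4,\quad m\le10^{-4}n^{4/5}.
\]
He left as a problem the extension of this logarithmic limit to the whole range
$m=o(n)$. The following theorem solves it.

\begin{thm}
For every partition $\mu$ of $m\le n$, in the real case and in the complex case,
\[
-6(\alpha-1)\frac{d^{3/2}}n\le\Lambda(\mu)\le C\,\frac{m^2+d^3}{n^2}.
\]
In particular, $\Lambda(\mu)=o(d+1)$ uniformly in $\mu$ when $m=o(n)$.

Conversely, let $2\le m\le n$ and $0\le d<m$. In the complex case, the
partition $\mu=(d+1,1,\dots,1)$ of $m$ satisfies
$\Lambda(\mu)\ge c_0(m^2+d^3)/n^2$, where $c_0>0$ is absolute.
\end{thm}

\begin{proof}
We have $\Lambda(\mu)=\log\Phi(\mu)+\sum_i\log(f_{\mu_i}/t_{\mu_i})$. In the
complex case the sum vanishes. In the real case only the parts $\mu_i\ge2$
contribute, and they add up to at most $2d$. By Lemma \ref{lem:f}, the sum then
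lies between $-2(2d)^{3/2}/n$ and $0$. The two bounds follow from (i) and (ii).

In the complex case, the coefficient of a single cycle is known to be
$W(k)=\Cat_{k-1}/\prod_{|j|<k}(n+j)$; see \cite[Section 3.2]{CM17}. By
Lemma \ref{lem:max}(a),
\[
\Lambda(d+1,1,\dots,1)\ge\log\Phi(d+1)=-\sum_{j=1}^d\log\left(1-\frac{j^2}{n^2}\right)\ge\frac{d^3}{3n^2}.
\]
By (iv) and \eqref{eq:E}, the same quantity is at least
$\log(1+cm^2/(2n^2))$. The average of these two bounds gives the result.
\end{proof}

Thus (ii) has the optimal order for the unitary group for all $2\le m\le n$ and
all $d$. In the real case, (iv) applied to the same partition shows that (ii)
has the optimal order when $d^3\le n^2$. We do not prove its optimality there
for larger $d$.

\end{document}
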